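\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Slow Decrease on Symmetric Spaces]{A Short Proof of the Necessity of Slow Decrease on Noncompact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a compactly supported $K$-invariant distribution on a symmetric space $X=G/K$ of the noncompact type. Gonzalez, Wang and Kakehi showed that the spherical Fourier transform of $\mu$ must be slowly decreasing if $u\mapsto u*\mu$ maps $\cE(X)$ onto itself. We give a one-page proof, based on the Paley--Wiener theorem and the inversion formula. When slow decrease fails, we write down a series $f$ of spherical functions for which $u*\mu=f$ has no smooth solution, even near the origin. It follows at once that slow decrease is also necessary for the existence of a fundamental solution.
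\end{abstract}

\maketitle

\section{Slow Decrease and Convolution Equations}

In 1960 Ehrenpreis determined the compactly supported distributions $\Lambda$ on $\rr^n$ for which the equation $u*\Lambda=f$ can always be solved. His answer is a lower bound on the Fourier transform $\Lambda^*(\zeta)=\Lambda(e^{-i\langle\cdot,\zeta\rangle})$. Call a function $F$ on $\cc^n$ \emph{slowly decreasing} if, for some $A>0$, each $\xi\in\rr^n$ admits a $\zeta\in\cc^n$ with
\begin{equation}\label{E:slow}
\|\zeta-\xi\|<A\log(2+\|\xi\|)\qquad\text{and}\qquad |F(\zeta)|>(A+\|\xi\|)^{-A}.
\end{equation}

\begin{theorem}[{\cite[Section 2]{Ehr}}]\label{T:Ehr}
For $\Lambda\in\cE'(\rr^n)$, slow decrease of $\Lambda^*$ is equivalent to each of the conditions
\[
\cE(\rr^n)*\Lambda=\cE(\rr^n),\qquad \cD'(\rr^n)*\Lambda=\cD'(\rr^n),\qquad \delta_0\in\cD'(\rr^n)*\Lambda.
\]
\end{theorem}

On a noncompact symmetric space $X=G/K$, the role of $\Lambda^*$ is played by the spherical Fourier transform $\wt\mu$ of a compactly supported $K$-invariant distribution $\mu$. Christensen, Gonzalez and Kakehi \cite[Theorem 5.1]{CGK} proved that convolution with $\mu$ is surjective on $\cE(X)$ when $\wt\mu$ is slowly decreasing. The converse is the main theorem of Gonzalez, Wang and Kakehi \cite{GWK}. See \cite{Kak} for a survey, and \cite{Pap} for an analogue on harmonic $NA$ groups.

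The proof in \cite{GWK} is the only one we know of in the literature. It first transfers the problem to Weyl group invariant functions on a Euclidean space, by showing through Fr\'echet space duality that the dual Abel transform is bijective. It then invokes H\"ormander's characterization of slow decrease by singular supports \cite[Theorems 16.3.9 and 16.3.10]{Hor}. That characterization is verified by means of the Banach--Steinhaus theorem, regularization and Sobolev estimates. Fundamental solutions are treated by a second, separate argument.

The purpose of this paper is to give a direct proof that uses none of these steps, and does not use Theorem \ref{T:Ehr} either. We place positive masses at frequencies where slow decrease fails, and let $f$ be the resulting series of spherical functions. We then integrate the equation $u*\mu=f$ against a test function whose transform is nonnegative and peaks at one of these frequencies. Positivity bounds the right side from below by a single term, and the left side is much smaller than that term. The obstruction is local, so it rules out fundamental solutions too.

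The devices involved are not new. Peak functions made from high powers of a dilated entire function go back to Ehrenpreis \cite[Theorem 2.2]{Ehr}. They are averaged over the Weyl group in the proof of \cite[Theorem 6.7]{GWK}, on fundamental solutions, and Lemma \ref{L:peak} below is a smooth version of that construction. Nonnegative test functions are a standard means of isolating part of a spectral sum, as in \cite{DKV}. Fourier series supported where a symbol is abnormally small are familiar from small divisor problems on the torus, as in \cite{GW}. Our contribution is to combine these into the argument of Section \ref{S:proof}.

\section{Notation and Preliminaries}

The material of this section is standard. Our reference is \cite[Ch.~II, \S5 and Ch.~IV]{Hel}.

\subsection{Spherical Functions}
Let $G$ be a connected noncompact semisimple Lie group with finite center, $K$ a maximal compact subgroup, $X=G/K$ and $o=eK$. Fix an Iwasawa decomposition of $G$, and let $\fa$, $\rho$, $M$ and the Weyl group $W$ have their usual meanings. Norms and distances come from the Killing form, and $B_R$ is the open ball of radius $R$ about $o$. As usual $\cE=C^\infty$ and $\cD=C_c^\infty$. A subscript $K$ indicates left $K$-invariance, and $u^\natural$ is the average of the left $K$-translates of $u$.

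The spherical functions are
\[
\varphi_\lambda(x)=\int_{K/M}e^{(i\lambda+\rho)(A(x,b))}\,db,\qquad \lambda\in\fa^*_\cc,
\]
where $A(x,b)\in\fa$ is the horocycle distance, a smooth function on $X\times K/M$. They are $K$-invariant, and $\varphi_{w\lambda}=\varphi_\lambda$ for $w\in W$. Regarded as functions on $G$, they satisfy
\begin{equation}\label{E:product}
\int_K\varphi_\lambda(gkh^{-1})\,dk=\varphi_\lambda(g)\,\varphi_{-\lambda}(h).
\end{equation}
If $D$ is a differential operator of order $m$ on $X$ and $Q\subset X$ is compact, then differentiation under the integral sign gives
\begin{equation}\label{E:deriv}
\sup_Q|D\varphi_\lambda|\le C_{D,Q}\,(2+\|\lambda\|)^m,\qquad\lambda\in\fa^*.
\end{equation}

\subsection{Convolutions}
Functions and distributions on $X$ are convolved by lifting them to $G$. For $\mu\in\cE'(X)$ and $u\in\cE(X)$, this means that
\begin{equation}\label{E:conv}
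c_\mu u(g\cdot o)=(u*\mu)(g\cdot o)=\int_X\int_K u(gkh^{-1}\cdot o)\,dk\,d\mu(h\cdot o).
\end{equation}
The operator $c_\mu$ is continuous on $\cE(X)$, and $(u*\mu)^\natural=u^\natural*\mu$. If $\mu$ is supported in $B_R$, then the values of $u*\mu$ on $\overline B_\varepsilon$ depend only on those of $u$ on $B_{R+\varepsilon}$.

\subsection{The Spherical Fourier Transform}
For $\mu\in\cE'_K(X)$ put $\wt\mu(\lambda)=\mu(\varphi_{-\lambda})$. This function is entire and $W$-invariant on $\fa^*_\cc$, and by \eqref{E:deriv} it has at most polynomial growth on $\fa^*$. From \eqref{E:product} and \eqref{E:conv} we get $\varphi_\lambda*\mu=\wt\mu(\lambda)\,\varphi_\lambda$.

For $R>0$, let $\cH_R$ be the space of entire functions $P$ on $\fa^*_\cc$ such that
\[
\sup_{\lambda\in\fa^*_\cc}\,(1+\|\lambda\|)^N e^{-R\|\operatorname{Im}\lambda\|}\,|P(\lambda)|<\infty\qquad\text{for every }N.
\]
We use two classical results, the Paley--Wiener theorem of Helgason and Gangolli and the inversion formula of Harish-Chandra.

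\begin{theorem}[{\cite[Ch.~IV, Theorems 7.1, 7.5 and Proposition 7.2]{Hel}}]\label{T:PW}\leavevmode
\begin{enumerate}[(a)]
\item The map $v\mapsto\wt v$ is a bijection from the functions in $\cD_K(X)$ supported in $\overline B_R$ onto the $W$-invariant elements of $\cH_R$.
\item There is a positive measure $\sigma$ on $\fa^*$, with polynomially bounded density, such that $u=\int_{\fa^*}\wt u(\lambda)\,\varphi_\lambda\,d\sigma(\lambda)$ for all $u\in\cD_K(X)$.
\end{enumerate}
\end{theorem}

Since $\wt u$ decreases rapidly on $\fa^*$, the estimate \eqref{E:deriv} shows that the integral in (b) converges in $\cE(X)$. Applying $c_\mu$ to it, we obtain
\begin{equation}\label{E:inv}
u*\mu=\int_{\fa^*}\wt u(\lambda)\,\wt\mu(\lambda)\,\varphi_\lambda\,d\sigma(\lambda),\qquad u\in\cD_K(X).
\end{equation}

\section{Surjective Convolution Operators on Symmetric Spaces}\label{S:proof}

Here is the theorem to be proved.

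\begin{theorem}[{\cite[Theorem 3.1]{GWK}}]\label{T:main}
Let $\mu\in\cE'_K(X)$. If $c_\mu$ maps $\cE(X)$ onto $\cE(X)$, then $\wt\mu$ is slowly decreasing.
\end{theorem}

It is contained in the following local statement.

\begin{theorem}\label{T:local}
Let $\mu\in\cE'_K(X)$, and suppose that $\wt\mu$ is not slowly decreasing. Then there is an $f\in\cE_K(X)$ such that no $u\in\cE(X)$ satisfies $u*\mu=f$ on a neighborhood of $o$.
\end{theorem}

We begin with the test functions.

\begin{lemma}\label{L:peak}
For each $\varepsilon>0$ there is an $r>0$ with the following property. Given $\xi\in\fa^*$ and an integer $k\ge1$, there is a $v\in\cD_K(X)$, supported in $\overline B_\varepsilon$, such that the function $P(\lambda)=\int_X\varphi_\lambda\,v\,dx$ on $\fa^*$ satisfies
\begin{enumerate}[(i)]
\item $0\le P\le|W|$ and $P(\xi)\ge1$;
\item $P(\lambda)\le|W|\,e^{-k}$ if $\|w\lambda-\xi\|\ge rk$ for all $w\in W$.
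\end{enumerate}
\end{lemma}

\begin{proof}
Take an even nonnegative $\psi\in\cD(\fa)$ of integral $1$, supported in the ball of radius $\varepsilon/2$ about $0$, and put $h=(\psi^*)^2$. Then $h\in\cH_\varepsilon$, $h(0)=1$, and $0\le h\le1$ on $\fa^*$. Choose $r$ so that $h(\lambda)\le e^{-1}$ for real $\lambda$ with $\|\lambda\|\ge r$. The $W$-invariant function
\[
P(\lambda)=\sum_{w\in W}h\Bigl(\frac{w\lambda-\xi}{k}\Bigr)^{k}
\]
then satisfies (i) and (ii). Each summand is the $k$th power of an element of $\cH_{\varepsilon/k}$, so $P\in\cH_\varepsilon$. Theorem \ref{T:PW}(a) provides a $v$ supported in $\overline B_\varepsilon$ with $\wt v(\lambda)=P(-\lambda)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
For each integer $j\ge2$, condition \eqref{E:slow} with $A=j^2$ fails at some point $\xi_j\in\fa^*$. Writing $t_j=2+\|\xi_j\|$, we have in particular
\begin{equation}\label{E:small}
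|\wt\mu(\lambda)|\le t_j^{-j}\qquad\text{if }\lambda\in\fa^*\text{ and }\|\lambda-\xi_j\|<j^2\log t_j.
\end{equation}
Put
\[
f=\sum_{j\ge2}j\,t_j^{-j}\,\varphi_{\xi_j}.
\]
Since $j\,t_j^{m-j}\le j\,2^{m-j}$ for $j\ge m$, the series converges in $\cE(X)$ by \eqref{E:deriv}. Thus $f\in\cE_K(X)$.

Suppose that $u\in\cE(X)$ and $u*\mu=f$ on some ball $\overline B_\varepsilon$. This remains true if we replace $u$ by $u^\natural$ and multiply it by a $K$-invariant cutoff function equal to $1$ on a large ball. We may therefore assume that $u\in\cD_K(X)$.

Let $r$ be as in Lemma \ref{L:peak}, fix $j>\max(2,2r)$, and put $k=\lceil j\log t_j\rceil$. Then
\[
e^{-k}\le t_j^{-j}\qquad\text{and}\qquad rk\le 2rj\log t_j<j^2\log t_j.
\]
Let $v$ and $P$ be given by the lemma for $\xi=\xi_j$ and this $k$, and let $\lambda\in\fa^*$. If $\|w\lambda-\xi_j\|<rk$ for some $w\in W$, then $|\wt\mu(\lambda)|=|\wt\mu(w\lambda)|\le t_j^{-j}$ by \eqref{E:small}, while $P(\lambda)\le|W|$. Otherwise $P(\lambda)\le|W|\,t_j^{-j}$ by (ii). In both cases
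\begin{equation}\label{E:both}
|\wt\mu(\lambda)|\,P(\lambda)\le|W|\,t_j^{-j}\,\bigl(1+|\wt\mu(\lambda)|\bigr).
\end{equation}

Now integrate the equation $f=u*\mu$ against $v$, which is supported in $\overline B_\varepsilon$. By (i), \eqref{E:inv} and \eqref{E:both},
\begin{align*}
j\,t_j^{-j}\le\sum_{\ell\ge2}\ell\,t_\ell^{-\ell}\,P(\xi_\ell)
&=\int_X f\,v\,dx=\int_X(u*\mu)\,v\,dx\\
&=\int_{\fa^*}\wt u\,\wt\mu\,P\,d\sigma
\le|W|\,t_j^{-j}\int_{\fa^*}|\wt u|\,\bigl(1+|\wt\mu|\bigr)\,d\sigma.
\end{align*}
The last integral is finite and independent of $j$. After canceling $t_j^{-j}$, we reach a contradiction by taking $j$ large. This proves Theorem \ref{T:local}, and with it Theorem \ref{T:main}.
\end{proof}

\begin{remark}
The points $\xi_j$ need not be separated from one another or from the walls of the Weyl chambers, because every term we discarded is nonnegative. Note also that \eqref{E:small} involves only real $\lambda$. The proof thus shows that surjectivity implies \eqref{E:slow} with $\zeta$ real.
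\end{remark}

\section{Convolutions with Arbitrary Distributions}

The invariance assumption is removed by averaging, as in \cite[Theorem 5.1]{GWK}.

\begin{corollary}
For $\mu\in\cE'(X)$, the operator $c_\mu$ maps $\cE(X)$ onto $\cE(X)$ if and only if $\lambda\mapsto\mu(\varphi_{-\lambda})$ is slowly decreasing.
\end{corollary}

\begin{proof}
Formula \eqref{E:conv} gives $c_\mu=c_{\mu^\natural}$, and $\mu(\varphi_{-\lambda})$ is the spherical Fourier transform of $\mu^\natural$. Necessity now follows from Theorem \ref{T:main}, and sufficiency from the theorem of \cite{CGK} recalled in Section 1.
\end{proof}

\section{Fundamental Solutions}

Theorem \ref{T:local} also yields the necessity assertions in Theorems 6.2, 6.7 and 6.8 of \cite{GWK}. We state those three results together.

\begin{theorem}
For $\mu\in\cE'_K(X)$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\wt\mu$ is slowly decreasing.
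\item $c_\mu$ maps $\cD'_K(X)$ onto $\cD'_K(X)$.
\item $E*\mu=\delta_o$ for some $E\in\cD'(X)$.
\item There is a $T\in\cD'(X)$ such that $S=T*\mu$ belongs to $\cE'_K(X)$ and $\wt S$ is slowly decreasing.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are trivial. Below we use the associativity of convolution when at most one factor has noncompact support.

(c)$\Rightarrow$(a). Given $f\in\cE(X)$, choose $f_0\in\cD(X)$ equal to $f$ near $o$. Then $u=f_0*E$ is smooth, and $u*\mu=f_0*\delta_o=f_0$ equals $f$ near $o$. By Theorem \ref{T:local}, $\wt\mu$ is slowly decreasing.

(a)$\Rightarrow$(b). This is the sufficiency direction, and we reproduce the argument of \cite[Theorem 6.2]{GWK} for completeness. It is the only place where Theorem \ref{T:Ehr} is used.

Let $\cD_W(\fa)$ be the space of $W$-invariant test functions on $\fa$. By Theorem \ref{T:PW}(a) and the Euclidean Paley--Wiener theorem, the relation $(\cA v)^*=\wt v$ defines a bijection $\cA\colon\cD_K(X)\to\cD_W(\fa)$, the Abel transform. For each $R$ it matches the Fr\'echet spaces of functions supported in the closed balls of radius $R$. On these spaces $\cA^{-1}$ is continuous by Theorem \ref{T:PW}(b) and \eqref{E:deriv}, and so $\cA$ is continuous by the open mapping theorem.

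Define $\Lambda\in\cE'(\fa)$ by
\[
\Lambda(F)=\int_X\int_{K/M}e^{\rho(A(x,b))}F(A(x,b))\,db\,d\mu(x),
\]
so that $\Lambda^*=\wt\mu$. Let $\check\mu$ and $\check\Lambda$ be the reflections of $\mu$ and $\Lambda$ under $g\mapsto g^{-1}$ and $H\mapsto-H$. Both have transform $\wt\mu(-\lambda)$, and hence $\cA(v*\check\mu)=\cA v*\check\Lambda$ for $v\in\cD_K(X)$.

Given $U\in\cD'_K(X)$, define $U_0\in\cD'(\fa)$ by $U_0(F)=U(\cA^{-1}F^W)$, where $F^W$ is the average of $F$ over $W$. Theorem \ref{T:Ehr} gives a $V_0\in\cD'(\fa)$ with $V_0*\Lambda=U_0$. Then $V(v)=V_0(\cA v^\natural)$ defines an element $V$ of $\cD'_K(X)$, and for all $v\in\cD(X)$,
\[
(V*\mu)(v)=V(v*\check\mu)=V_0(\cA v^\natural*\check\Lambda)=U_0(\cA v^\natural)=U(v).
\]

(d)$\Rightarrow$(a). Since (a) implies (c), the distribution $S$ has a fundamental solution. As in the proof of (c)$\Rightarrow$(a), for each $f\in\cE(X)$ there is then a smooth $u_0$ with $u_0*S=f$ near $o$. After a cutoff we may take $u_0\in\cD(X)$. The function $u=u_0*T$ is smooth, and $u*\mu=u_0*S=f$ near $o$. Theorem \ref{T:local} again gives (a).
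\end{proof}

\begin{thebibliography}{GWK21}

\bibitem[CGK17]{CGK}
J.~Christensen, F.~Gonzalez and T.~Kakehi, \emph{Surjectivity of mean value operators on noncompact symmetric spaces}, J. Funct. Anal. \textbf{272} (2017), 3610--3646; arXiv:1608.01869.

\bibitem[DKV79]{DKV}
J.~J. Duistermaat, J.~A.~C. Kolk and V.~S. Varadarajan, \emph{Spectra of compact locally symmetric manifolds of negative curvature}, Invent. Math. \textbf{52} (1979), 27--93.

\bibitem[Ehr60]{Ehr}
L.~Ehrenpreis, \emph{Solution of some problems of division. IV. Invertible and elliptic operators}, Amer. J. Math. \textbf{82} (1960), 522--588.

\bibitem[GW72]{GW}
S.~J. Greenfield and N.~R. Wallach, \emph{Global hypoellipticity and Liouville numbers}, Proc. Amer. Math. Soc. \textbf{31} (1972), 112--114.

\bibitem[GWK21]{GWK}
F.~Gonzalez, J.~Wang and T.~Kakehi, \emph{Surjectivity of convolution operators on noncompact symmetric spaces}, J. Funct. Anal. \textbf{280} (2021), 108805. Theorem numbers refer to arXiv:2005.04113.

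\bibitem[Hel00]{Hel}
S.~Helgason, \emph{Groups and Geometric Analysis}, Math. Surveys Monogr. 83, Amer. Math. Soc., Providence, RI, 2000.

\bibitem[H\"or83]{Hor}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, Berlin, 1983.

\bibitem[Kak]{Kak}
T.~Kakehi, \emph{Surjectivity of convolution operators}, RIMS K\^oky\^uroku, no.~2268.

\bibitem[Pap24]{Pap}
E.~Papageorgiou, \emph{Surjectivity of convolution operators on harmonic $NA$ groups}, J. Geom. Anal. \textbf{35}, article 7; arXiv:2410.15043 (2024).

\end{thebibliography}

\end{document}
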